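\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gp}{\Gamma\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ut}{\underline{t}}
\newcommand{\tv}{\pitchfork}

\title{A short proof of the linearity of graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Berlai and de la Nuez that a finite graph product of groups linear over a domain $R$, commutative or not, is linear over a polynomial ring $R[\ut]$. The representation is given by one formula, with one variable per vertex, and its faithfulness comes from computing one leading coefficient. With integer parameters, the same formula shows that finite graph products preserve linearity over $\Z$, which answers a question of the same authors.
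\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide which constructions of groups preserve linearity. For free products the first positive result is due to Nisnevi\v{c} \cite{N}, and certain amalgamated products were later treated by Wehrfritz \cite{We} and Shalen \cite{S}. The standard method is to adjoin indeterminates to the coefficients, and to recognize non-trivial elements by the degrees of their matrix entries.

\smallskip
Graph products, introduced by Green \cite{G}, lie between free and direct products. Given a simplicial graph $\Gamma=(V,E)$ and a family of groups $\G=\{G_v\}_{v\in V}$, the graph product $\gp$ is the quotient of the free product of the $G_v$ by the relations
\[
gh=hg\qquad\text{for } g\in G_v,\ h\in G_w,\ \{v,w\}\in E.
\]
For finite $\Gamma$, Humphries \cite{H} proved that $\gp$ is linear when the $G_v$ are infinite cyclic, that is, when $\gp$ is a right-angled Artin group. Hsu and Wise \cite{HW} extended this to subgroups of Coxeter groups, and asked about arbitrary linear vertex groups. Berlai and de la Nuez \cite[Theorem~A]{BN} obtained the first assertion of the following theorem, and our purpose is to give a simpler proof of it.

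\begin{thmx}\label{main}
Let $\Gamma=(V,E)$ be a finite graph, let $R$ be a domain, and let $\G=\{G_v\}_{v\in V}$ consist of groups linear over $R$. Then $\gp$ is linear over a polynomial ring $R[\ut]$ in finitely many variables.

More precisely, if every $G_v$ embeds in $\GL_n(R)$, then $\gp$ embeds in $\GL_N(R[\ut])$, where $\ut=(t_v)_{v\in V}$ and $N=(n+1)\lvert V\rvert+1$.
\end{thmx}

As in \cite{BN}, the domain need not be commutative and the vertex groups may have any cardinality. We therefore recover both applications given there.

\begin{corx}\label{applications}
A finite graph product of groups linear over $\C$ is linear over $\C$. A finite graph product of groups linear over a common commutative domain is equationally noetherian.
\end{corx}

The proof in \cite{BN}, the only earlier one known to us, first passes to a bipartite double cover of the complement graph. It then conjugates the vertex groups until no off-diagonal entry vanishes, reduces to cyclically reduced blocks, and develops a theory of cycles and precycles in order to find a term of the trace that does not cancel. We need none of these steps, nor the normal form theorem for graph products or for amalgams. Instead we arrange that all non-trivial elements of $G_v$ have, up to a scalar, the same rank-one leading coefficient in $t_v$. The coefficient to be examined is then a \emph{single product} in a domain, so there is no cancellation to rule out.

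This should be compared with a recent argument of Koberda \cite[Lemma~2.1]{K}, who represents right-angled Artin groups faithfully by transvections, with one variable per vertex. The induction in Section~\ref{section_degrees} is the one in his proof. What we add is a representation to which it applies for arbitrary linear vertex groups over an arbitrary domain. This representation is a block version of Tits' reflection representation of a right-angled Coxeter group. Two of its devices, an additional coordinate and the packing of a matrix into one polynomial, are also used for amalgams by Douba and Tsouvalas \cite[Theorem~2.1]{DT}. Products of rank-one leading coefficients appear in Wise's work on graph manifolds \cite[Lemma~3]{Wi}.

\medskip
Berlai and de la Nuez also asked whether finite graph products preserve linearity over $\Z$. For free products this was proved by Danciger, Gu\'eritaud and Kassel \cite[Corollary~1.10]{DGK}, using convex projective geometry. Our formula, with integers in place of the variables, gives the general case, for which we know no earlier reference.

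\begin{thmx}\label{integers}
Let $\Gamma=(V,E)$ be a finite graph and let $\G=\{G_v\}_{v\in V}$ consist of groups linear over $\Z$. Then $\gp$ is linear over $\Z$.
\end{thmx}

Theorem~\ref{integers} is proved in Section~\ref{section_integers}, which plays no part in the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{section_preliminaries}

In this section we fix notation, define the representation, and reduce Theorem~\ref{main} to one proposition.

By a domain we mean a ring with $1\neq0$ and no zero divisors. Polynomial variables are central, so a polynomial ring over a domain is a domain. After adding identity blocks, we regard each $G_v$ as a subgroup of its own copy of $\GL_n(R)$, for a common $n\geqslant1$.

Add to $\Gamma$ an isolated vertex $o$, carrying no group, and put $V^+=V\sqcup\{o\}$. For $u,w\in V^+$ we write $u\tv w$ if $u$ and $w$ are \emph{distinct and not adjacent}. In particular $o\tv v$ for all $v\in V$.

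A word $g_1\cdots g_m$ with syllables $g_i\in G_{v_i}\setminus\{1\}$ is \emph{reduced} if, whenever $i<j$ and $v_i=v_j$, there is $l$ with $i<l<j$ and $v_l\tv v_i$. Consecutive syllables of a reduced word form a reduced word. Any shortest word representing an element of $\gp$ is reduced: otherwise, for a closest pair $i<j$ violating the condition, $g_i$ commutes with all the syllables in between and can be merged with $g_j$.

\smallskip
Let $N=(n+1)\lvert V\rvert+1$, and label the columns of the identity matrix $I_N$ as
\[
e_u\quad(u\in V^+),\qquad b_{v,i}\quad(v\in V,\ 1\leqslant i\leqslant n).
\]
Let $B_v$ be the $N\times n$ matrix with columns $b_{v,1},\dots,b_{v,n}$. For $u\in V^+$ consider the row $f_u=\sum_{w\tv u}e_w^{\top}$, so that
\begin{equation}\label{pairing}
f_ue_w=\begin{cases}1&\text{if }u\tv w;\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{representation}
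Let $S$ be a ring containing $R$ as a unitary subring. For each $v\in V$ choose a column $x_v$ and a row $y_v$ of length $n$ over $S$, and put
\[
P_v=B_v+e_vy_v,\qquad Q_v=B_v^{\top}+x_vf_v.
\]
Then there is a homomorphism $\lambda\colon\gp\to\GL_N(S)$ such that
\begin{equation}\label{formula}
\lambda(g)=I_N+P_v(g-I_n)Q_v\qquad\text{for all }g\in G_v.
\end{equation}
\end{lemma}

\begin{proof}
Since $B_v^{\top}e_w=0$ and $f_vB_w=0$, we have
\begin{equation}\label{QP}
Q_vP_w=B_v^{\top}B_w+x_v(f_ve_w)y_w=
\begin{cases}
I_n&\text{if }v=w;\\
0&\text{if }\{v,w\}\in E;\\
x_vy_w&\text{if }v\tv w.
\end{cases}
\end{equation}
For $g,h\in G_v$, the first case and the identity $(g-I_n)+(h-I_n)+(g-I_n)(h-I_n)=gh-I_n$ give $\lambda(g)\lambda(h)=\lambda(gh)$. As $\lambda(1)=I_N$, Equation~\eqref{formula} defines a homomorphism $G_v\to\GL_N(S)$. For $g\in G_v$ and $h\in G_w$ with $\{v,w\}\in E$, the second case shows that $\lambda(g)-I_N$ and $\lambda(h)-I_N$ have product zero in both orders. Hence $\lambda(g)$ and $\lambda(h)$ commute.
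\end{proof}

Until the end of Section~\ref{section_degrees} we take $S=R[\ut]$, where $\ut=(t_v)_{v\in V}$, and
\[
x_v=(t_v,t_v^2,\dots,t_v^n)^{\top},\qquad y_v=(t_v^{n},t_v^{2n},\dots,t_v^{n^2}).
\]
The next proposition is proved in Section~\ref{section_degrees}.

\begin{proposition}\label{key}
Let $u\in V^+$, and let $g\in\gp$ be represented by a reduced word having a syllable in some $G_v$ with $v\tv u$. Then $f_u\lambda(g)e_u\neq0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
A non-trivial $g\in\gp$ is represented by a non-empty reduced word, and $v\tv o$ for every $v\in V$. Thus $f_o\lambda(g)e_o\neq0$ by Proposition~\ref{key}. Since $f_oe_o=0$, we conclude that $\lambda(g)\neq I_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{applications}]
If $R$ is commutative, then by Theorem~\ref{main} the group $\gp$ is linear over the field of fractions of $R[\ut]$. Now $\C(\ut)$ embeds in $\C$ \cite[Lemma~1.2]{S}, and every group linear over a field is equationally noetherian \cite[Theorem~B1]{BMR}.
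\end{proof}

\section{Coefficients and degrees}\label{section_degrees}

To prove Proposition~\ref{key} we only need to know the constant terms and the leading terms of $\lambda$.

\begin{lemma}\label{terms}
The representation $\lambda$ has the following properties.
\begin{enumerate}
\item[(a)] If $h\in\gp$ and $u\tv w$, then the polynomial $f_u\lambda(h)e_w$ has constant term $1$.
\item[(b)] If $g\in G_v\setminus\{1\}$, then $\lambda(g)$ involves only the variable $t_v$, and there are $c\in R\setminus\{0\}$ and $d\geqslant1$ such that
\[
\lambda(g)=e_v\,c\,f_v\,t_v^{d}+(\text{terms of lower degree}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set all the variables equal to zero. Then $Q_ve_w=B_v^{\top}e_w=0$ for every $v\in V$, so all the matrices \eqref{formula} fix $e_w$. The constant term is therefore $f_ue_w=1$.

(b) Write $g-I_n=(a_{ij})\neq0$. Equation~\eqref{formula} reads
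\[
\lambda(g)=I_N+\sum_{i,j=1}^n\bigl(b_{v,i}+t_v^{ni}e_v\bigr)\,a_{ij}\,\bigl(b_{v,j}^{\top}+t_v^{j}f_v\bigr).
\]
The summand of index $(i,j)$ is $e_va_{ij}f_v\,t_v^{ni+j}$ plus terms of lower degree. The exponents $ni+j$ are positive and pairwise distinct, so it suffices to take the largest one with $a_{ij}\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on the length of the word, for all $u\in V^+$ at once. Write the word as
\[
h_0\,s_1\,h_1\cdots s_k\,h_k,\qquad k\geqslant1,
\]
where $s_1,\dots,s_k$ are all its syllables in $G_v$, and the subwords $h_i$ may be empty. The matrices $\lambda(h_i)$ do not involve $t_v$. Let $c_i$ and $d_i$ be given by Lemma~\ref{terms}(b) for $s_i$. As a polynomial in $t_v$, the element $f_u\lambda(g)e_u$ has in degree $d_1+\dots+d_k$ the coefficient
\begin{equation}\label{product}
\bigl(f_u\lambda(h_0)e_v\bigr)\,c_1\,\bigl(f_v\lambda(h_1)e_v\bigr)\,c_2\cdots\bigl(f_v\lambda(h_{k-1})e_v\bigr)\,c_k\,\bigl(f_v\lambda(h_k)e_u\bigr).
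\end{equation}
No factors have been reordered, so this holds whether or not $R$ is commutative.

The $c_i$ are non-zero, and so are the first and last factors, by Lemma~\ref{terms}(a). If $k=1$ there are no other factors, which covers the base of the induction. For $0<i<k$, the word $h_i$ is reduced and shorter than the given word. It lies between two syllables in $G_v$, so it has a syllable in some $G_w$ with $w\tv v$. Hence $f_v\lambda(h_i)e_v\neq0$ by induction. As $R[\ut]$ is a domain, the product \eqref{product} is non-zero.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Integers and norms}\label{section_integers}

In this last section we prove Theorem~\ref{integers}. We apply Lemma~\ref{representation} with $S=R=\Z$, and replace the degrees by a ping-pong estimate. For a real vector or matrix, $\lvert\cdot\rvert$ denotes the square root of the sum of the squares of the entries, and $\lVert\cdot\rVert$ denotes the operator norm.

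The action $X\mapsto aXa^{\top}$ used in the next lemma is a familiar source of positivity; compare \cite[Section~3]{DT}.

\begin{lemma}\label{positivity}
Let $r\geqslant1$ and $n=2r^2$. There are a subgroup $H\leqslant\GL_n(\Z)$ isomorphic to $\GL_r(\Z)$, an integer column $x$ and an integer row $y$ such that
\[
y(g-I_n)z\geqslant\max\{1,\lvert gz\rvert\}
\]
for all $g\in H\setminus\{1\}$ and all $z\in\mathbb{R}^n$ with $\lvert z-x\rvert\leqslant1$.
\end{lemma}

\begin{proof}
Identify $\Z^n$ with the set of pairs $(X,Y)$ of $r\times r$ integer matrices. Let $H$ be the image of the faithful action $a\cdot(X,Y)=(aXa^{\top},aY)$ of $\GL_r(\Z)$. Let $x_0=(I_r,I_r)$, and let $y_0$ be the linear form $(X,Y)\mapsto\tr X-2\tr Y$.

Suppose that $g\in H$ is the image of $a=I_r+b$ with $b\neq0$. Then $\lvert b\rvert\geqslant1$, because $b$ is an integer matrix, and
\[
(g-I_n)(X,Y)=(bX+Xb^{\top}+bXb^{\top},\,bY).
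\]
It follows that $y_0(g-I_n)x_0=\tr(bb^{\top})=\lvert b\rvert^2$, that $\lVert g-I_n\rVert\leqslant3\lvert b\rvert^2$, and that $\lVert g\rVert\leqslant4\lvert b\rvert^2$. Put $x=Kx_0$ and $y=Ky_0$ for a positive integer $K$. If $\lvert z-x\rvert\leqslant1$, then
\[
y(g-I_n)z\geqslant\bigl(K^2-3K\lvert y_0\rvert\bigr)\lvert b\rvert^2
\qquad\text{and}\qquad
\max\{1,\lvert gz\rvert\}\leqslant4\bigl(K\lvert x_0\rvert+1\bigr)\lvert b\rvert^2.
\]
The statement thus holds once $K$ is large enough in terms of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integers}]
Choose $r$ so that every $G_v$ embeds in $\GL_r(\Z)$, and regard $G_v$ as a subgroup of the group $H$ of Lemma~\ref{positivity}. Let $\lambda\colon\gp\to\GL_N(\Z)$ be given by Lemma~\ref{representation} with $x_v=x$ and $y_v=y$ for all $v$.

Let $g=g_m\cdots g_1$ be a non-empty reduced word, numbered from the right, with $g_i\in G_{v_i}$. Define
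\[
\xi_0=e_o,\qquad \xi_i=\lambda(g_i)\xi_{i-1},\qquad z_i=Q_{v_i}\xi_{i-1},\qquad \delta_i=y(g_i-I_n)z_i,
\]
so that $\xi_i=\xi_{i-1}+P_{v_i}(g_i-I_n)z_i$. As $f_oe_o=0$ and $f_oP_v=y$ for all $v\in V$, we obtain
\begin{equation}\label{sum}
f_o\lambda(g)e_o=\delta_1+\dots+\delta_m.
\end{equation}
Moreover, for every $v\in V$ we have $Q_v\xi_0=x$ and, by Equation~\eqref{QP},
\begin{equation}\label{update}
Q_v\xi_i=\begin{cases}
g_iz_i&\text{if }v=v_i;\\
Q_v\xi_{i-1}&\text{if }\{v,v_i\}\in E;\\
Q_v\xi_{i-1}+\delta_ix&\text{if }v\tv v_i.
\end{cases}
\end{equation}
We show by induction on $i$ that
\begin{equation}\label{growth}
\delta_i\geqslant\max\{1,\lvert g_iz_i\rvert\},\qquad\text{and}\qquad\delta_i\geqslant\delta_l\quad\text{whenever }l<i\text{ and }v_l\tv v_i.
\end{equation}
Put $v=v_i$ and $L=\{l<i\mid v_l\tv v\}$. If $v$ is not among $v_1,\dots,v_{i-1}$, as happens for $i=1$, then Equation~\eqref{update} gives
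\[
z_i=\sigma x,\qquad\text{where }\sigma=1+\sum_{l\in L}\delta_l.
\]
Otherwise let $j<i$ be the largest index with $v_j=v$. Then
\[
z_i=g_jz_j+\sigma x,\qquad\text{where }\sigma=\sum_{l\in L,\ l>j}\delta_l.
\]
The last sum is non-empty because the word is reduced, and by induction each of its terms is at least $\delta_j$. Hence $\sigma\geqslant\delta_j$. Again by induction, $\delta_j\geqslant\max\{1,\lvert g_jz_j\rvert\}$, and $\delta_j\geqslant\delta_l$ for all $l\in L$ with $l<j$.

In both cases, therefore, $\sigma\geqslant1$, $\sigma\geqslant\delta_l$ for all $l\in L$, and $\lvert z_i-\sigma x\rvert\leqslant\sigma$. Lemma~\ref{positivity}, applied to $z_i/\sigma$, yields $\delta_i\geqslant\max\{\sigma,\lvert g_iz_i\rvert\}$, which proves \eqref{growth}.

By Equation~\eqref{sum} we now have $f_o\lambda(g)e_o\geqslant m>0=f_oe_o$. Thus $\lambda(g)\neq I_N$, and $\lambda$ is injective.
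\end{proof}

\end{document}
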